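\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\mP{\mathbb{P}}
\def\mE{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Optimal mixing rates and exact mixing\\ for directed cycles with added connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a directed cycle on $n$ nodes and connect $k=n^\sigma$ random hubs to each other. Gerencs\'er and Hendrickx obtained a mixing rate of $k/n$, up to logarithmic factors, with uniform transition probabilities between the hubs. We show that the best choice of these probabilities gives the rate $\min(1,k^2/n)$, again up to logarithmic factors. For $k\ge C\sqrt n\log^{3/2}n$ the optimal rate equals $1$: the chain becomes \emph{exactly} uniform, after a number of steps proportional to the diameter. If the hubs can be placed at will, then $O(\log^2n)$ of them are enough for exact mixing, and we find the optimal order of the mixing time for every larger number of hubs.
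\end{abstract}

\section{Introduction}

We ask how fast a Markov chain on a cycle can be made to mix when a few connections are added and reversibility is not required. The stationary distribution is to stay uniform. This is the setting of uniform sampling, and also of average consensus, where the nodes of a network repeatedly apply a doubly stochastic matrix to their values in order to compute the mean.

Among reversible chains on a given graph, the fastest one can be found by semidefinite programming \cite{BDX}. Without reversibility the problem is no longer convex, but the gain can be quadratic \cite{DHN}, \cite{CLP}. Adding linearly many random edges is another source of speedup \cite{KRS}, \cite{HSS}. On the cycle, each tool is of limited use by itself. With no added edges the mixing time is at least of order $n^2$ \cite{G11}. If edges are added at $k$ places, called \emph{hubs}, a reversible chain has mixing rate (absolute spectral gap) $O(k^2/n^2)$.

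Gerencs\'er and Hendrickx \cite{GH19} set out to understand how much the two tools achieve together. Their chain moves deterministically along the cycle, except at $k=n^\sigma$ random hubs, where it jumps to a uniformly chosen hub. They proved that its mixing rate is at least $k/(n\log^\gamma k)$ for any $\gamma>4$. They later obtained the same rate, up to logarithms, for symmetric expanding interconnections of the hubs \cite{GH23}. For a fixed number $k$ of random edges, the biased walk mixes in time of order $n^{(k+2)/(k+1)}$ \cite{G19}, \cite{FG}. To our knowledge no rate of larger order than $k/n$ was known in this setting. That value also looks like a natural limit, because the chain typically goes for $n/k$ steps without making any random choice.

In this paper we keep the graph and the drift of \cite{GH19} and optimize the transition probabilities between the hubs. We prove the following.
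\begin{itemize}
\item For $\sigma<1/2$ the optimal rate lies between $ck^2/(n\log^5n)$ and $C_\sigma k^2/(n\log n)$. Up to logarithms this gains another factor of $k$ (Theorems \ref{thm:random} and \ref{thm:upper}).
\item For $\sigma>1/2$ the optimal rate is $1$. The chain is exactly uniform after $O((n/k)\log n)$ steps, which is the order of the diameter (Theorem \ref{thm:random}). The threshold $1/2$ stays the same if we allow all doubly stochastic chains on the graph, with laziness and backward steps (Theorem \ref{thm:upper}).
\item If we may also place the hubs, then $O(\log^2n)$ hubs allow exact mixing and $\Omega(\log n)$ are necessary. For $k\ge C\log^2n$ the least time of exact mixing is of order $\frac nk\frac{\log n}{\log k}$, and approximate mixing cannot be faster (Theorem \ref{thm:design}).
\end{itemize}

Chains that reach equilibrium in finite time were studied in \cite{BG}, \cite{GI}. The standard example is the walk on a de Bruijn graph, which makes a random choice at every node. Mehta and Schulman \cite{MS} showed that a doubly stochastic matrix can have this property while its edge expansion is $O(1/\sqrt n)$. Exact averaging with matrices that change over time is treated in \cite{HJOV}, \cite{HSJ}. Our chains use one fixed nonnegative matrix and are deterministic at all but $k$ nodes.

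Section \ref{sec:models} defines the models. Section \ref{sec:cascade} gives the construction behind all the positive results. We apply it to well placed hubs in Section \ref{sec:design} and to random hubs in Section \ref{sec:random}. The upper bounds on the rate are proved in Section \ref{sec:upper}, and Section \ref{sec:conclusions} lists what remains open.

\section{Cycles with hubs, drift chains and mixing rates}
\label{sec:models}

The graphs are those of \cite{GH19}. As in \cite{GH23}, we let a matrix describe the moves between the hubs.

\begin{definition}
A \emph{cycle with $k$ hubs} is obtained by cutting a cycle on $n$ nodes at $k$ of its edges. This leaves $k$ \emph{arcs}. The $i$th one runs from $a_i$ to $b_i$, and its \emph{length} $L_i\ge1$ is its number of nodes. All edges $(b_i,a_j)$, $1\le i,j\le k$, are then added. When the set of cut edges is uniformly random, the resulting graph is denoted by $B_n(k)$.
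\end{definition}

\begin{definition}
Let $A$ be a doubly stochastic $k\times k$ matrix. The associated \emph{pure drift chain} moves deterministically along each arc from $a_i$ to $b_i$, and jumps from $b_i$ to $a_j$ with probability $A_{ij}$.
\end{definition}

Its transition matrix is doubly stochastic. The chain of \cite{GH19} has $A_{ij}=1/k$.

\begin{definition}
Let $P$ be a doubly stochastic matrix with eigenvalues $\mu_1=1,\mu_2,\dots,\mu_n$, listed with multiplicity. Its \emph{mixing rate} and its distance from equilibrium are
$$\lambda=1-\max_{i\ge2}|\mu_i|,\qquad d(t)=\max_v\frac12\sum_u\Big|P^t(v,u)-\frac1n\Big|.$$
The chain is \emph{exact at time $T$} if $d(T)=0$.
\end{definition}

By the Cayley--Hamilton theorem, $\lambda=1$ holds if and only if the chain is exact at some time, and then it is exact at time $n$. A bound $d(t)=O(r^{-t})$ as $t\to\infty$ implies $\lambda\ge1-1/r$.

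Number the arcs of $B_n(k)$ starting from a random one. Then $(L_1,\dots,L_k)$ is uniform among the positive integer vectors with sum $n$. Equivalently, the $L_i$ are independent geometric variables of mean $n/k$, conditioned to have sum $n$ \cite{GH19}. The condition has probability
\begin{equation}\label{eq:cond}
\frac kn\,\mP\big(\mathrm{Bin}(n,k/n)=k\big)\ge\frac{k}{n(n+1)},
\end{equation}
since $k$ is the mode of this binomial distribution.

We will first design pure drift chains on directed paths whose lengths we choose. We call these paths \emph{lines}, to distinguish them from the arcs of a given graph. Several arcs can be joined into one line by setting entries of $A$ to $1$. So a design can be realized on a given graph whenever its arcs can be split into groups whose total lengths are the lengths of the lines.

Logarithms are natural. The letters $c,C$ and the $O(\cdot)$ notation stand for positive absolute constants. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

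\section{Cascades of modules}
\label{sec:cascade}

The idea is as follows. Split the nodes into parts numbered $0,\dots,m$. Suppose that the probability mass entering part $m$ at each step is a fixed multiple of the total mass of the system. This input is constant, so part $m$ soon reaches equilibrium exactly. From then on the total mass of parts $0,\dots,m-1$ is constant, and we can treat part $m-1$ in the same way. In the end only the small part $0$ is left to mix.

The obstacle is that mass inside a line cannot be diverted. We therefore need parts whose content can be read off from their outflow. A related use of past inputs to remove eigenvalues is known for delay equations as finite spectrum assignment \cite{MO}. Here all weights must be nonnegative, and every line must carry the same stationary flow.

\begin{definition}
A \emph{module} consists of finitely many lines, a probability vector $\alpha$ on them, and a substochastic matrix $Q$ on them with spectral radius below $1$. A \emph{passage} starts at the first node of a line drawn from $\alpha$. At the end of line $e$ it continues on line $e'$ with probability $Q(e,e')$, and it ends with the remaining probability. We require that the expected number of uses of a line during a passage is the same for all lines. We write this number as $1/f$ and call $f$ the \emph{flow}. In other words,
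\begin{equation}\label{eq:flow}
f\alpha(e')+\sum_eQ(e,e')=1\qquad\text{for every line }e'.
\end{equation}
The \emph{passage time} $\tau$ is the number of nodes visited, counted with multiplicity. The \emph{size} $\nu$ of the module is its number of nodes, so that $\nu=f\,\mE\tau$.
\end{definition}

Several modules can be put \emph{in parallel}, by choosing one of them with probability proportional to its flow. The result is a module, and flows and sizes add up. To each module we attach the series
$$G(z)=\mE z^\tau,\qquad H(z)=\frac{1-G(z)}{1-z}=\sum_{t\ge0}\mP(\tau>t)z^t.$$

\begin{definition}
A \emph{meter} with \emph{delay} $D$ and \emph{bound} $W$ is a function $w$ from the lines of a module to $[0,W]$ such that the last line $e$ of a passage satisfies
\begin{equation}\label{eq:meter}
\mE\big[w(e)z^\tau\big]=z^DH(z).
\end{equation}
\end{definition}

Thus the outflow, weighted by $w$, equals the mass that the module held $D$ steps earlier. In particular $\mE w(e)=\mE\tau$. The simplest example is the \emph{trivial module}, made of any number of parallel lines of length $1$. It has $\tau=1$ and the meter $w=1$ with delay $1$.

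\begin{proposition}\label{prp:cascade}
Take modules $0,\dots,m$, where $m\ge1$, with flows $f_j$, sizes $\nu_j$ and passage times $\tau_j$. Suppose that they have meters $w_j$ with a common delay $D$ and bounds $W_j$. Put $M_i=\nu_0+\dots+\nu_i$ and $n=M_m$, and assume
\begin{equation}\label{eq:main}
f_iW_j\le M_i\qquad\text{whenever } i\ge1 \text{ and } j\le i.
\end{equation}
Then there is a pure drift chain on the union of their lines with the following properties.
\begin{enumerate}[(a)]
\item If module $0$ is trivial and $\tau_j\le N_j$ for integers $N_0,\dots,N_m$, then the chain is exact at time $3\sum_jN_j$.
\item Let $1<r\le2$ and $0<\eta\le1$. Suppose that $|H_0(z)|\ge\eta$ for $1\le|z|\le r$. Suppose also that from any node of module $j$, the remaining time $\tau'$ of the passage satisfies $\mE r^{\tau'}\le\Lambda_j$. Then, with $\Lambda=\prod_j(1+\Lambda_j)$,
$$d(t)\le\frac{2n\Lambda^3}{\eta(r-1)^2}\,r^{-t}.$$
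\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The chain.} For $1\le i\le m$ let $\eps_i=\max_{l\ge i}f_l/M_l$ and $\delta_i=\eps_i-\eps_{i+1}\ge0$, where $\eps_{m+1}=0$. Suppose a passage through module $j$ ends on line $e$. The next step starts a new passage, in a module chosen as follows.

Each module $i\ge\max(j,1)$ is chosen with probability $\delta_iw_j(e)$. By \eqref{eq:main} these probabilities sum to at most $1$. With the remaining probability the walker \emph{descends}. If $j=0$, this means that it enters module $0$ again. If $j\ge1$, it is offered to the modules $j-1,j-2,\dots$ in turn, which takes no time. Module $i\ge1$ accepts it with probability $\min(1,f_i/(\eps_{i+1}M_i))$, and module $0$ always accepts it.

\emph{Double stochasticity.} Put unit mass on the last node of every line and make one step. The mass that ends its passage on line $e$ of module $j$ is $f_j$ times the probability that $e$ is the last line of a passage. So module $j$ releases mass $f_j$ in total, and sends $\delta_if_j\mE\tau_j=\delta_i\nu_j$ to each module $i\ge\max(j,1)$.

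We claim that the descending mass offered to module $i\ge1$ is $\eps_{i+1}M_i$. This is true for $i=m$. If it is true for $i$, then module $i$ accepts $\min(\eps_{i+1}M_i,f_i)=f_i-\delta_iM_i$, and the mass that goes on to module $i-1$ is
$$\eps_{i+1}M_i-(f_i-\delta_iM_i)+(f_i-\eps_i\nu_i)=\eps_iM_{i-1}.$$
This proves the claim. Hence module $i\ge1$ receives $\delta_iM_i+(f_i-\delta_iM_i)=f_i$. By conservation of mass, module $0$ receives $f_0$. Now \eqref{eq:flow} shows that the first node of every line receives mass $1$, so the transition matrix $P$ is doubly stochastic.

Since $\delta_m>0$, the start of a passage through module $m$ can be reached from every node. So there is only one closed class, and the uniform distribution is the only stationary one.

\emph{The determinant.} Let $K_{ji}(z)$ be the expectation of $z^{\tau_j}$ on the event that a passage through module $j$ is followed by one through module $i$. By construction and \eqref{eq:meter},
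$$\sum_iK_{ji}=G_j,\qquad K_{ji}=\delta_iz^DH_j\quad\text{for }i\ge\max(j,1).$$
In $I-K$, replace column $0$ by the sum of all columns, which is $(1-z)(H_j)_j$. Take out the factor $1-z$. Then add $\delta_iz^D$ times the new column $0$ to column $i$, for each $i\ge1$. The result is lower triangular with diagonal $H_0,1,\dots,1$. Therefore
\begin{equation}\label{eq:det}
\det(I-K(z))=(1-z)H_0(z).
\end{equation}

\emph{Convergence.} Start the chain at a node $v$, and let $u$ be a node of module $i$. Let $\tau'$ be the remaining time of the initial passage. Let $\gamma_j(z)$ be the expectation of $z^{\tau'}$ on the event that the next module is $j$. Let $h(z)$ and $y(z)$ be the generating functions of the times of the visits to $u$ during the initial passage, and during a complete passage through module $i$ started at time $0$. Splitting the trajectory into passages gives, for $|z|<1$,
$$\sum_{t\ge0}P^t(v,u)z^t=h+y\,\big(\gamma(I-K)^{-1}\big)_i .$$
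Multiply by $1-z$ and use \eqref{eq:det}. We find that for $t\ge1$ the difference $P^t(v,u)-P^{t-1}(v,u)$ is the coefficient of $z^t$ in
$$\Gamma(z)=(1-z)h+\frac{y\,\big(\gamma\adj(I-K)\big)_i}{H_0}.$$

In case (a) we have $H_0=1$. The functions $h,y,\gamma_j$ are polynomials of degree at most $\max_jN_j$, and row $j$ of $K$ has degree at most $N_j$. So $\Gamma$ is a polynomial of degree at most $T=3\sum_jN_j$. Hence $P^{T+1}=P^T$. The rows of $P^T$ are then stationary, and so they are uniform.

In case (b), $H_0$ has no zero in $|z|<1$, because $|G_0|<1$ there. So $\Gamma$ is analytic in $|z|<r$ and continuous up to the boundary. On $|z|=r$ we have $|h|,|y|\le\Lambda/(r-1)$ and $\sum_j|\gamma_j|\le\Lambda$. Each entry of $\adj(I-K)$ has modulus at most $\Lambda$, because a determinant is bounded by the product of the $\ell^1$ norms of its rows. Thus $|\Gamma|\le4\Lambda^3/(\eta(r-1))$ on this circle. By Cauchy's estimate $P^t(v,u)$ converges, necessarily to $1/n$. Summing the estimate over the later times and over $u$ gives (b).
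\end{proof}

As an example, let module $0$ be a single node. Let module $1$ consist of two parallel lines of lengths $1$ and $2$, with meter values $2$ and $1$. The construction gives
$$P=\frac14\begin{pmatrix}2&1&1&0\\0&2&2&0\\0&0&0&4\\2&1&1&0\end{pmatrix},$$
and all entries of $P^3$ are $1/4$.

To save hubs we need large modules with few lines. The next lemma generates a uniform delay digit by digit. One bit of memory is enough to read an affine function of that delay at the exit.

\begin{lemma}\label{lm:block}
Let $N\ge1$ and $R\ge2$ be powers of two, let $g=\lceil\log N/\log R\rceil$, and let $t_0\ge1$ be an integer. There is a module, called a \emph{block}, with the following properties.
\begin{enumerate}[(a)]
\item It has flow $2R$ and at most $2R(g+1)$ lines, each of length at least $\lfloor t_0/(g+1)\rfloor$.
\item Its passage time is $t_0+X$, where $X$ is uniform on $\{0,\dots,N-1\}$. A passage ends exactly when it has crossed one of $2R$ \emph{final} lines.
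\item For every affine map $\varphi:[-\frac12,N-\frac12]\to[0,W]$ there is a function $w$ from the final lines to $[0,W]$ with $\mE[w(e)\mid X]=\varphi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=R_1\cdots R_g$ with each $R_i$ dividing $R$, and put $R_{g+1}=1$ and $\Pi_i=R_1\cdots R_i$, with $\Pi_0=1$. Write $t_0=t_1+\dots+t_{g+1}$ with nonnegative integers that are as equal as possible, the last being the largest.

A passage goes through stages $1,\dots,g+1$. Stage $i$ has lines labelled $(d,s)\in\{0,\dots,R-1\}\times\{0,1\}$, of length $t_i+\Pi_{i-1}(d\bmod R_i)$. The passage uses the line $(d_i,s_i)$, chosen as follows. The digit $d_i$ is uniform and independent of $s_i$ and of the past. The bit $s_1$ is fair. With $x_i=d_i\bmod R_i$, the bit $s_{i+1}$ equals $1$ with probability $(x_i+s_i)/R_i$.

The variable $X_i=\sum_{j\le i}\Pi_{j-1}x_j$ is uniform on $\{0,\dots,\Pi_i-1\}$. By induction,
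$$\mP(s_{i+1}=1\mid x_1,\dots,x_i)=\frac1{R_i}\Big(x_i+\frac{X_{i-1}+1/2}{\Pi_{i-1}}\Big)=\frac{X_i+1/2}{\Pi_i}.$$
So every $s_i$ is a fair bit, and every line is used with probability $1/(2R)$. Lines of length $0$ are skipped. The remaining lines are still visited according to a Markov chain, with the same probabilities, and they include all lines of the last stage. This gives (a) and (b), with $X=X_g$. For (c), take $w(d,0)=\varphi(-\frac12)$ and $w(d,1)=\varphi(N-\frac12)$ on the last stage.
\end{proof}

In all applications we build the modules from the top down. We start with $M=n$ available nodes, choose a module depending on $M$, subtract its size from $M$, and repeat. The nodes left at the end form module $0$. Thus module $i$ is the one chosen when $M=M_i$.

\section{Exact mixing with well placed hubs}
\label{sec:design}

\begin{theorem}\label{thm:design}
Let $2\le k\le n$.
\begin{enumerate}[(i)]
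\item If $k\ge C\log^2n$, then some cycle with $n$ nodes and $k$ hubs carries a pure drift chain that is exact at a time
$$T\le C\,\frac nk\,\frac{\log n}{\log k}.$$
\item For every pure drift chain on a cycle with $n$ nodes and $k$ hubs, $d(T)\le1/4$ implies $T\ge c\frac nk\frac{\log n}{\log k}$, and $\lambda=1$ implies $n\le k4^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $F=c_1k\log k/\log n$ with a small constant $c_1\le1/4$. If $C$ is large in terms of $c_1$, then $F\ge\sqrt k\ge2$. Put $\phi(M)=\max(2,F\sqrt{M/n})$, and note that $M/\phi(M)$ is increasing.

As long as $M\ge4\phi(M)$, let $R$ and $N$ be the largest powers of two not exceeding $\phi(M)$ and $M/(4\phi(M))$, and take the block with these parameters and $t_0=1$. Its size $R(N+1)$ lies between $M/16$ and $M/2$. So the $M_i$ decrease geometrically and $m=O(\log n)$. Module $0$ is trivial, of size $1\le M_0<4F$.

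In such a block $\mP(\tau>t-1)/\mP(\tau=t)=N-x$ for $t=1+x$, $0\le x<N$. Lemma \ref{lm:block}(c) therefore gives a meter with delay $1$ and bound $N+\frac12\le2N$. The parameters $N_i$ increase with $i$, and we put $N_0=1$. For $j\le i$ we get $f_iW_j\le2\phi(M_i)\cdot2N_i\le M_i$, which is \eqref{eq:main}. By Proposition \ref{prp:cascade}(a), the chain is exact at time
$$3\sum_iN_i\le3+\frac{3n}{4F}\sum_{i\ge1}\sqrt{M_i/n}=O(n/F).$$

It remains to count the lines. A block has $O(R\log n/\log R)$ of them. The value $R=2$ is used $O(\log n)$ times, and each power of two $R\in[4,F]$ is used $O(1)$ times. The total, including module $0$, is
$$O\Big(\log^2n+\frac{F\log n}{\log F}\Big)=O(\log^2n+c_1k).$$
This is at most $k$ for small $c_1$ and large $C$. We lay the lines around the cycle and cut them further to get exactly $k$ arcs.

(ii) We combine the usual entropy bound on mixing with a count of arc traversals, a statistic also used in \cite{FG}. Run the chain $(Y_t)$ from a uniform node. Let $V_i$ be the number of times $t<T$ with $Y_t=b_i$, so that $\mE V_i=T/n$. The position of $Y_T$ within its arc equals that of $Y_0$ plus $T-\sum_iV_iL_i$. So $Y_T$ is determined by $Y_0$, the $V_i$ and the index of the last arc.

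A nonnegative integer variable with mean $u$ has entropy at most that of the geometric one, namely $\psi(u)=\log(1+u)+u\log(1+1/u)$. Hence
\begin{equation}\label{eq:entropy}
\Ent(Y_T\mid Y_0)\le k\psi(T/n)+\log k .
\end{equation}
If $\lambda=1$, take $T=n$. The left side is $\log n$ and $\psi(1)=\log4$, which gives $n\le k4^k$.

Now let $d(T)\le1/4$. Clearly $T\ge\max_iL_i\ge n/k$. This is enough if $k>\sqrt n$ or $n<256$. Otherwise we use Fano's inequality, by which the left side of \eqref{eq:entropy} is at least $\frac34\log n-\log2$. Thus $k\psi(T/n)\ge\frac18\log n$. On the other hand, for $u=c\log n/(k\log k)$ with $c$ small,
$$k\psi(u)\le c\,\frac{\log n}{\log k}\big(1+\log(1+k/c)\big)<\frac18\log n .$$
As $\psi$ is increasing, $T/n>u$.
\end{proof}

\section{Optimal mixing rates for $B_n(k)$}
\label{sec:random}

We now return to random hubs. Our main result is the following.

\begin{theorem}\label{thm:random}
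There are absolute constants $c,C,C_0>0$ with the following property. Fix $\rho>0$ and let $n\to\infty$ with $n^\rho\le k\le n^{1-\rho}$.
\begin{enumerate}[(i)]
\item If $k^2\ge C_0n\log^3n$, then a.a.s.\ $B_n(k)$ carries a pure drift chain that is exact at a time $T\le C(n/k)\log n$. In particular $\lambda=1$.
\item If $k^2<C_0n\log^3n$, then a.a.s.\ $B_n(k)$ carries a pure drift chain with
$$\lambda\ge\frac{ck^2}{n\log^5n},\qquad d(t)\le\exp\Big(-\frac{ck^2t}{n\log^5n}\Big)\quad\text{for }t\ge C\frac nk\log^{5/2}n.$$
\end{enumerate}
\end{theorem}

The longest arc of $B_n(k)$ has length of order $(n/k)\log k$, and so does the diameter. The time in (i) is therefore optimal up to a constant. In (ii) the high rate sets in at a time within logarithmic factors of the diameter.

The proof has three steps. We first show that the random arcs can be grouped into lines of prescribed lengths, as long as we do not ask for too many lines or too many short ones. This gives (i) with very simple modules. For (ii) we then build modules without short lines, since the shortest arc has length about $n/k^2$.

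The first step rests on a subset sum lemma. Its proof is an integer version of an argument of Lueker \cite{Lu}.

\begin{lemma}\label{lm:kit}
Let $h=\lceil C_1\log n\rceil$ with a large absolute constant $C_1$, and let $x\le n$ be a power of two. Take $24h$ independent integers in $[x,2x)$, each taking every value with probability at least $1/(3x)$. With probability at least $1-n^{-5}$, every integer in $[8hx,16hx]$ is the sum of some of them.
\end{lemma}

\begin{proof}
The case $x=1$ is trivial, so let $x\ge2$. Put $J=\{0,\dots,x/2\}$ and $v=|J|$. Form $h$ pairs from $2h$ of the numbers, and let $\zeta_i$ be the second member of pair $i$ minus the first. For $|u|\le x/2$ we have $\mP(\zeta_i=u)\ge1/(18x)\ge1/(36v)$. Define
$$S_0=\{0\},\qquad S_i=\big(S_{i-1}\cup(S_{i-1}+\zeta_i)\big)\cap J,\qquad\Psi_i=\frac v{|S_i|}-1.$$
Condition on $S_{i-1}$, and let $s=|S_{i-1}|$ and $\Delta=|S_i|-s$. Then $\Delta\le s$ and $\mE\Delta\ge s(v-s)/(36v)$. Therefore
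$$\mE(\Psi_{i-1}-\Psi_i)=\mE\frac{v\Delta}{s(s+\Delta)}\ge\frac{v\,\mE\Delta}{2s^2}\ge\frac{\Psi_{i-1}}{72}.$$
We have $\Psi_0\le v$, and $S_h\neq J$ implies $\Psi_h\ge1/v$. So $\mP(S_h\ne J)\le v^2(71/72)^h\le n^{-5}/4$.

If $S_h=J$, choosing one member of each pair yields $x/2+1$ consecutive sums, the smallest of which is at most $2hx$. Do this with four disjoint groups of $2h$ numbers. Together they yield $2x+1$ consecutive sums, starting at or below $8hx$. Each of the other $16h$ numbers extends this interval by at least $x$ without leaving a gap.
\end{proof}

\begin{lemma}\label{lm:pack}
There is an absolute constant $c_0>0$ with the following property. Let $k\le n/32$, and let $y_1,\dots,y_p$ be positive integers with sum $n$ such that
\begin{equation}\label{eq:pack}
p\le\frac{c_0k}{\log n},\qquad\#\{j:y_j\le x\}\le\frac{c_0k^2x}{n\log^2n}\quad\text{for all }x\ge1.
\end{equation}
With probability $1-O(n^{-2})$, the arcs of $B_n(k)$ can be split into groups of total lengths $y_1,\dots,y_p$.
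\end{lemma}

\begin{proof}
Let $L=n/k$, let $h$ be as in Lemma \ref{lm:kit}, and let $x^*$ be the power of two in $(L/32,L/16]$. At first take the arc lengths to be independent geometric variables of mean $L$. For $x=1,2,4,\dots,8x^*$, \emph{class} $x$ consists of the arcs with length in $[x,2x)$. Every length up to $L$ has probability between $1/(3L)$ and $1/L$. So class $x$ has expected size at least $k^2x/(3n)$. Given the classes, the lengths within each class satisfy the assumptions of Lemma \ref{lm:kit}.

Call a target $y_j$ \emph{short} if $y_j<128hx^*$, and \emph{long} otherwise. We reserve disjoint \emph{kits} of $24h$ arcs, one for each target, looking only at the classes. A short target gets a kit from the class $x$ with $8hx\le y_j<16hx$, or from class $1$ if $y_j<8h$. A long target gets a kit from class $x^*$.

By \eqref{eq:pack}, short targets need at most $384h^2c_0k^2x/(n\log^2n)$ arcs of class $x$. Long targets need at most $24hc_0k/\log n$ arcs of class $x^*$, whose expected size is at least $k/96$. For small $c_0$, the demand on each class is thus at most half its expected size. If the demand is positive, that expected size is at least $48h$, and by Chernoff's bound the demand is met except with probability $e^{-6h}$. Also, the probability that some arc is longer than $8hx^*$ is at most $ke^{-h/4}$.

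So, except with probability $O(n^{-4})$, all kits exist and satisfy the conclusion of Lemma \ref{lm:kit}, and no arc is longer than $8hx^*$. By \eqref{eq:cond}, the same holds for $B_n(k)$ except with probability $O(n^{-2})$. The rest of the argument is deterministic.

Form each short target from its own kit. There is at least one long target, because $128hx^*p\le8hLp<n$ for small $c_0$. We treat the long targets one by one. Call an arc \emph{free} if it is unused and does not belong to the kit of an unfinished target. The kit of a long target has total length at most $48hx^*$. Hence, if the current target $y$ is not the last one, the free arcs have total length at least
$$(y-48hx^*)+(128hx^*-48hx^*)\ge y.$$
Collect free arcs until the missing length is at most $16hx^*$. It is then at least $8hx^*$, so the kit can supply it exactly. The last target takes all remaining arcs. These have the right total length because $\sum_jy_j=n$.
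\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}(i)]
Let $F=c_2k^2/(n\log^2n)$ with a small constant $c_2$, and let $C_0=1/c_2$, so that $F\ge\log n$. Put $\phi(M)=\max(1,F\sqrt{M/n})$. As long as $M\ge2\phi(M)$, set
$$\kappa=\lfloor\phi(M)\rfloor,\qquad N=\Big\lfloor\sqrt{M/(2\phi(M))}\Big\rfloor,$$
and take the module with $\kappa$ parallel lines of each length $1,\dots,N$. Its flow is $\kappa N$, and its size $\kappa N(N+1)/2$ lies between $M/32$ and $M/2$. Giving the value $N+1-t$ to the lines of length $t$ defines a meter with delay $1$ and bound $N$. Module $0$ is trivial, of size $1\le M_0<2F$, and we put $N_0=1$.

The $N_i$ increase with $i$, so $f_iW_j\le\kappa_iN_i^2\le M_i$ for $j\le i$. The $M_i$ decrease geometrically, and $N_i\le\sqrt{n/F}\,(M_i/n)^{1/4}$ for $i\ge1$. Consequently
$$\sum_iN_i=O\big(\sqrt{n/F}\big),\qquad\sum_{i\ge1}\kappa_i=O(\log n+F)=O(F).$$
By Proposition \ref{prp:cascade}(a), the chain is exact at a time $O(c_2^{-1/2}(n/k)\log n)$. It has $O(Fx)$ lines of length at most $x$, and $O(\sqrt{nF})=O(\sqrt{c_2}\,k/\log n)$ lines in total. So \eqref{eq:pack} holds for small $c_2$, and Lemma \ref{lm:pack} realizes the chain on $B_n(k)$.
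\end{proof}

Without short lines, the meters must have a large delay. By \eqref{eq:meter}, a delay above $1$ forces the passage time to be unbounded, so we add loops. Module $0$ now determines the rate. Its size has to be adjustable, so that the total is exactly $n$.

\begin{lemma}\label{lm:long}
There is an absolute constant $0<c_3\le1/2$ such that the following holds for $D=2^\ell$, $\ell\ge1$, and $r=e^{c_3/D}$.
\begin{enumerate}[(a)]
\item For each integer $q\ge5$ there is a module of flow $4q$ and size in $[2q^2D,3q^2D]$, with a meter of delay $D$ and bound $4qD$. It has $O(q\ell)$ lines, and for every $x$ only $O(x\ell^2/D)$ of them have length at most $x$.
\item For each integer $\nu\in[60\ell D,120\ell D]$ there is a module of size $\nu$ with a meter of delay $D$ and bound $240D$. It has $O(\ell^2)$ lines, all of length at least $D/(4\ell)$. Moreover $|H(z)|\ge c_3$ for $1\le|z|\le r$.
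\end{enumerate}
From any node of these modules, the remaining time satisfies $\mE r^{\tau'}\le e^{O(q)}$, where $q=1$ in case (b).
\end{lemma}

\begin{proof}
All blocks in this proof have $R=2$. To \emph{loop} a block, attach to each final line a new line of length $D$. After the final line, and after each crossing of the new line, the passage ends with probability $1/2$ and otherwise crosses the new line. The expected number of crossings is $1$, so we get a module with the same flow. A single line can be looped in the same way.

\emph{The module in (a).} Put in parallel $q$ blocks with $N=D$ and $t_0=D,2D,\dots,qD$, and loop the last one. The flow is $4q$, and the size is
$$4q\Big(\frac{q+1}2D+\frac Dq+\frac{D-1}2\Big)\in[2q^2D,3q^2D].$$
The $i$th block has $O(\ell)$ lines, each of length at least $\lfloor iD/(\ell+1)\rfloor\ge iD/(4\ell)$. There are four further lines of length $D$. This gives the stated counts.

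\emph{The module in (b).} We put in parallel components of two kinds. A component of \emph{type} $i$, for $0\le i<\ell$, is a looped block with $N=2^i$ and $t_0=D+2^i$. It has flow $4$ and size $8D+u_i\le11D$, where $u_i=6\cdot2^i-2$. The other components are looped single lines of length $D$ or $D+1$. They have flow $1$ and size $2D$ or $2D+1$.

First take one component of size $2D$, and $\lceil\ell2^i/D\rceil$ components of type $i$ for each $i$. This uses at most $24\ell D$ nodes. Next we correct the size modulo $2D$. We have $u_0=4$, $u_{i+1}\le3u_i$ and $u_{\ell-1}\ge2D$. So the greedy algorithm writes any residue as a sum of at most two copies of each $u_i$ and at most three ones. The corresponding components use at most $30\ell D$ further nodes. What is missing from $\nu$ is now a nonnegative multiple of $2D$, and we fill it with components of size $2D$. The flow is $f\le\nu/(2D)\le60\ell$. The claims on the number and lengths of the lines follow from Lemma \ref{lm:block}(a).

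\emph{The meters.} In both modules $\tau=DI+X$ with independent $I\ge1$ and $X\in\{0,\dots,D-1\}$. Here
$$\mP(I=i)=\frac1q\quad(1\le i<q),\qquad\mP(I=i)=\frac{2^{q-i-1}}q\quad(i\ge q).$$
In (a), $X$ is uniform. In (b), $\mP(X=x)$ is constant on each interval $[2^i,2^{i+1})$, and the components taken first ensure that
\begin{equation}\label{eq:spread}
\mP(X=x)\ge\frac{\ell}{Df}\ge\frac1{60D}\qquad\text{for }0\le x<D.
\end{equation}
Since $\tau\ge D$, condition \eqref{eq:meter} asks that for $t=Di+x$ with $i\ge1$,
\begin{equation}\label{eq:ratio}
\mE[w(e)\mid\tau=t]=\frac{\mP(\tau>t-D)}{\mP(\tau=t)}=\frac{\theta_i+\theta_i'\,\mP(X>x)}{\mP(X=x)},
\end{equation}
where
$$\theta_i=\frac{\mP(I\ge i)}{\mP(I=i)}\in[2,2q],\qquad\theta_i'=\frac{\mP(I=i-1)}{\mP(I=i)}\in[0,2].$$
For all $i>q$ we have $\theta_i=\theta_i'=2$. So the right side of \eqref{eq:ratio} depends on $i$ only through $\min(i,q+1)$, and this number is determined by the last line.

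On the range of $X$ within any one block, the right side is affine in $x$. When that range is enlarged by $\frac12$ at both ends, the affine extension of $\mP(X>x)$ stays in $[-\frac12,1]$. The right side then stays in $[0,W]$ with $W=4q/\min_x\mP(X=x)$. We apply Lemma \ref{lm:block}(c) in each block to define $w$ on the final lines. In a looped block we apply it a second time, with $i=q+1$, and give each attached line the value obtained for its final line. This is valid because the number of crossings is independent of the passage through the block. In a looped single line $X$ is constant, and we use the values \eqref{eq:ratio} directly. We obtain meters with bounds $4qD$ and $240D$.

\emph{The remaining time.} From any node, $\tau'$ is at most $(q+1)D$ plus $D$ times a geometric variable of mean $1$. Since $e^{1/2}<2$, we get $\mE r^{\tau'}\le e^{O(q)}$ for any $c_3\le1/2$.

\emph{The bound on $H$ in (b).} Write $z=e^{s/D}$ with $|\Im s|\le\pi D$, and let $\Phi(s)=\mE e^{s\tau/D}=G(z)$. On $\Re s\le1/2$, both $\Phi'$ and $\Phi''$ are bounded by an absolute constant, and $\Phi'(0)\ge2$. So there is an absolute $0<s_0\le1/2$ such that $|1-\Phi(s)|\ge|s|\ge|1-z|$ for $|s|\le s_0$. There $|H(z)|\ge1$.

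Now let $y$ be real with $s_0/2\le|y|\le\pi D$. The average of $e^{\mathrm{i}xy/D}$ over $0\le x<D$ has modulus
$$U(y)=\Big|\frac{\sin(y/2)}{D\sin(y/2D)}\Big|=\prod_{j=2}^{\ell+1}|\cos(y/2^j)|.$$
This is at most $\cos(s_0/8)$ if $|y|\le2\pi$, and at most $\pi/|y|\le1/2$ otherwise. By \eqref{eq:spread},
$$|\Phi(\mathrm{i}y)|\le1-\frac{1-U(y)}{60}\le1-2c'$$
for an absolute $c'>0$. As $\Phi'$ is bounded, $|1-\Phi(s)|\ge c'$ whenever $|\Im s|\ge s_0/2$ and $0\le\Re s\le c_3$, provided that $c_3$ is small. There $|H(z)|\ge c'/3$. Taking also $c_3\le\min(s_0/2,c'/3)$, the two regions cover the annulus and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}(ii)]
Let $D=2^\ell$ be the smallest power of two with $D\ge C_2n\log^5n/k^2$, for a large constant $C_2$. The assumptions on $k$ give $\ell\to\infty$ and $\ell D=o(n)$.

As long as $M>120\ell D$, take the module of Lemma \ref{lm:long}(a) with $q=\lfloor\sqrt{M/(16D)}\rfloor$. For large $n$ we always have $q\ge60$, and the size of the module lies between $M/32$ and $M/2$. The process therefore stops after $m=O(\log n)$ steps with $60\ell D\le M_0\le120\ell D$. We take module $0$ from Lemma \ref{lm:long}(b). For $j\le i$ we have $W_j\le4q_iD$, including $j=0$. Hence $f_iW_j\le16q_i^2D\le M_i$, which is \eqref{eq:main}. Moreover
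$$\sum_iq_i=O\big(\sqrt{n/D}\big)=O\big(k/\log^{5/2}n\big).$$

The total number of lines is $O(k/\log^{3/2}n+\log^2n)=o(k/\log n)$. The number of those with length at most $x$ is
$$O\Big(\frac{(m\ell^2+\ell^3)x}{D}\Big)=O\Big(\frac{k^2x}{C_2n\log^2n}\Big).$$
Here we used that module $0$ contributes only when $x\ge D/(4\ell)$. So \eqref{eq:pack} holds if $C_2$ is large, and a.a.s.\ the chain can be realized on $B_n(k)$.

Finally apply Proposition \ref{prp:cascade}(b) with $r=e^{c_3/D}$ and $\eta=c_3$. We have $\log\Lambda=O(\sqrt{n/D})$, and $\log n\le\sqrt{n/D}$ for large $n$. Hence
$$d(t)\le\exp\big(O(\sqrt{n/D})-c_3t/D\big).$$
This is at most $e^{-c_3t/(2D)}$ once $t$ exceeds a constant multiple of $\sqrt{nD}$, which is of order $(n/k)\log^{5/2}n$. It also gives $\lambda\ge1-e^{-c_3/D}\ge c_3/(2D)$.
\end{proof}

\section{Upper bounds on the mixing rate}
\label{sec:upper}

We show that the rate in Theorem \ref{thm:random}(ii) is optimal for pure drift chains up to logarithms, and that no other chain on the graph can lower the threshold $\sigma=1/2$.

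\begin{theorem}\label{thm:upper}
Fix $\rho>0$ and let $n\to\infty$ with $2\le k\le n^{1/2-\rho}$. A.a.s.\ the following hold for $B_n(k)$.
\begin{enumerate}[(i)]
\item Every pure drift chain has $\lambda\le C\rho^{-2}k^2/(n\log n)$.
\item Every doubly stochastic chain that moves along the edges of the graph, in either direction, or stays in place, has $\lambda\le k\log^2n/\sqrt n$.
\end{enumerate}
\end{theorem}

Both parts use traces of powers, the usual source of constraints on the spectra of nonnegative matrices \cite{BH}. Indeed
\begin{equation}\label{eq:trace}
|\tr P^t-1|\le ne^{-\lambda t},
\end{equation}
so a high rate requires closed walks of total weight near $1$ for every moderately large length. We also use that for $j<k$ and any positive integers $t_1,\dots,t_j$,
\begin{equation}\label{eq:marg}
\mP(L_1=t_1,\dots,L_j=t_j)\le\binom{n-j-1}{k-j-1}\Big/\binom{n-1}{k-1}\le\Big(\frac kn\Big)^j.
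\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
For a pure drift chain, $\tr P^t=0$ unless $t$ is a nonnegative integer combination of the $L_i$. For any $s>0$, the number of such combinations $t\le t_1$ is at most $e^{st_1}Z$, where $Z=\prod_i(1-e^{-sL_i})^{-1}$.

The function $\chi(u)=(1-e^{-u})^{-1/2}-1$ is decreasing on $(0,\infty)$ and has integral $2\log2$. Hence $\sum_{t\ge1}\chi(st)\le2/s$. For a proper subset $S$ of the arcs, expanding the product and using \eqref{eq:marg} gives
$$\mE\prod_{i\in S}\big(1+\chi(sL_i)\big)\le\Big(1+\frac{2k}{ns}\Big)^{|S|}.$$
Split the arcs into two nonempty sets and apply the Cauchy--Schwarz inequality. We get $\mE Z^{1/4}\le\exp(k^2/(ns))$.

Choose $\theta=\rho/9$, $s=k^2/(\theta n\log n)$ and $t_1=\theta^2n\log^2n/k^2$. Then $\mE Z^{1/4}\le n^\theta$, so a.a.s.\ $Z\le n^{8\theta}$, and $e^{st_1}Z\le n^\rho=o(t_1)$. Hence there is an integer $t\in[t_1/2,t_1]$ with $\tr P^t=0$ for every choice of $A$. By \eqref{eq:trace}, $\lambda\le2\log n/t_1$.
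\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(ii)]
Let $L_*=\min_iL_i$. By \eqref{eq:marg} and a union bound, a.a.s.\ $L_*\ge n/(k^2\sqrt{\log n})\ge3$. We may assume $\lambda>0$ and put $t=\lceil\log(2n)/\lambda\rceil$. It suffices to prove
\begin{equation}\label{eq:goal}
L_*=O(t^2\log n),
\end{equation}
as this gives $\lambda=O(k\log^{7/4}n/\sqrt n)$. By \eqref{eq:trace}, $\tr P^j\in[\frac12,\frac32]$ for all $j\ge t$.

By double stochasticity, the net flow $P(u,v)-P(v,u)$ between consecutive nodes is constant along each arc. Orient each arc so that this constant is nonnegative, and let $\omega\le1$ be the smallest of these $k$ constants.

Suppose first that $\omega\le1/(2t)$, and consider an arc with net flow $\omega$. The symmetric matrix $S(u,v)=\min(P(u,v),P(v,u))$ has row sums $1-\omega$ at the interior nodes of this arc. Let $u$ be one of its at least $L_*-2t$ nodes at distance $t$ or more from both ends. Then $S^t(u,\cdot)$ has mass $(1-\omega)^t\ge1/2$, supported on at most $3t$ nodes. So
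$$P^{2t}(u,u)\ge\sum_vS^t(u,v)^2\ge\frac1{12t}.$$
Since $\tr P^{2t}\le3/2$, we get $L_*\le20t$.

Suppose now that $\omega>1/(2t)$. Let $\xi(u,v)$ be $1$ for a step along the orientation of an arc, $-1$ for a step against it, and $0$ for all other steps. Put $\beta=\omega/4$ and $\tilde P(u,v)=P(u,v)e^{-\beta\xi(u,v)}$. A closed walk crosses all edges of an arc the same net number of times. If it has $j=L_*-2$ steps, it misses an edge of every arc, so all these numbers vanish. Hence $\tr P^j=\tr\tilde P^j$.

Every node lies on an edge of its arc, and $e^{-x}\le1-x+x^2$ for $|x|\le1$. So row $u$ of $(\tilde P+\tilde P^\top)/2$ has sum at most
$$1+\beta^2-\frac\beta2\sum_v\xi(u,v)\big(P(u,v)-P(v,u)\big)\le1+\beta^2-\frac{\beta\omega}2=1-\frac{\omega^2}{16}.$$
Evaluating the quadratic form of this symmetric matrix at a Perron vector of $\tilde P$ shows that the spectral radius of $\tilde P$ is at most $1-\omega^2/16$. Thus either $j<t$, or $\frac12\le\tr P^j\le n\exp(-j/(64t^2))$. Both alternatives give \eqref{eq:goal}.
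\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For $k=n^\sigma$, Theorems \ref{thm:random} and \ref{thm:upper} show that the best pure drift chain on $B_n(k)$ has mixing rate $\min(1,k^2/n)$ up to logarithmic factors. The longest arc governs how long we wait before mixing starts, while the shortest arcs govern the rate from then on. When short arcs are plentiful, or when we may place the hubs, mixing ends in finite time. Since only the arcs and the edges between hubs are used, Theorem \ref{thm:design}(i) also applies with the cycle replaced by any graph that has a Hamiltonian path.

Unlike the uniform weights of \cite{GH19}, our weights depend on the arc lengths, and the cancellation of eigenvalues needs their exact values. The behaviour at finite times is stable, however. Changing each row of $A$ by at most $\eps$ in total variation changes $d(T)$ by at most $T\eps$.

Three gaps remain. The least number of hubs that allows exact mixing lies between the orders $\log n$ and $\log^2n$. For random hubs, we have not determined the powers of the logarithm in the rate and in the threshold. Finally, for $\sigma<1/2$ we do not know whether laziness or backward steps can raise the rate from $k^2/n$ towards the bound of Theorem \ref{thm:upper}(ii).

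\end{document}
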